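\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Uk}{\mathcal{U}_k}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Testing $k$-wise uniformity with quantum queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many quantum queries are needed to decide whether a distribution on
$\{-1,1\}^n$ is $k$-wise uniform or $\varepsilon$-far from every $k$-wise
uniform distribution? \citet{LWL} gave a tester with
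$O(n^{k/2}/\varepsilon)$ queries, and the optimality of its dependence on
$n$ has been open even for $k=2$. For every even $k$, we show that this
tester is optimal up to a constant factor when $\varepsilon\le n^{-k/2}$.
If the null hypothesis is the uniform distribution itself, we determine the
complexity at all small $\varepsilon$. Up to logarithmic factors it equals
$\min\{n^{k/2}/\varepsilon,\;n^{k/3}/\varepsilon^{4/3}\}$, again for even $k$.
The lower bounds come from a general inequality that controls the progress of
a quantum tester by the covariance of a classical posterior distribution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A distribution $\mu$ on $\Omega=\{-1,1\}^n$ is \emph{$k$-wise uniform} if any
$k$ of its coordinates are independent fair signs. Equivalently, the
correlations $\hat\mu(S)=\E_\mu\prod_{i\in S}x_i$ vanish for $1\le|S|\le k$.
Writing $\Uk$ for the set of these distributions, we consider testing
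\begin{equation}\label{eq:problem}
H_0:\ \mu\in\Uk
\qquad\text{against}\qquad
H_1:\ \TV(\mu,\Uk)>\varepsilon .
\end{equation}
We also consider the same alternative with the simple null hypothesis
$H_0':\mu=U$, where $U$ is uniform on $\Omega$. The tester may run a quantum
circuit that prepares $\mu$, as well as its inverse. The least numbers of runs
needed in the two problems are denoted by $Q_k(n,\varepsilon)$ and
$Q_k'(n,\varepsilon)$, so that $Q_k'\le Q_k$. The order $k\ge2$ is fixed and
the dimension $n$ is large.

With independent samples in place of quantum queries, problem
\eqref{eq:problem} was studied by \citet{AAKMRX}. They obtained upper and
lower bounds in which the exponents of $n$ are $k$ and $(k-1)/2$.
\citet{OZ} bounded the distance to $\Uk$ in terms of the sum of squared
correlations. They gave a test with $O(n^k/\varepsilon^2)$ samples, a test of
$H_0'$ with $\tilde O(n^{k/2}/\varepsilon^2)$ samples, and a lower bound of
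order $n/\varepsilon^2$ for $k=2$.

In the quantum model, \citet{LWL} encoded the same sum of squares in a single
amplitude and proved
\begin{equation}\label{eq:LWL}
Q_k(n,\varepsilon)=O(n^{k/2}/\varepsilon).
\end{equation}
\citet[Theorem~2.12]{CWZ} proved
$Q_2(n,\varepsilon)=\Omega(\sqrt n/\varepsilon)$. This shows that
\eqref{eq:LWL} has the right dependence on $\varepsilon$, but it leaves the
dependence on $n$ undetermined. Their method, sample-to-query lifting, returns
the square root of a lower bound on the number of samples. In view of the
results of \citet{OZ}, it cannot give more than about $n^{k/4}/\varepsilon$
for $H_0'$.

Our first result is that the power of $n$ in \eqref{eq:LWL} cannot be lowered
for any even $k$. Precisely,
\begin{equation}\label{eq:res1}
Q_k(n,\varepsilon)=\Theta(n^{k/2}/\varepsilon)
\qquad\text{for all }0<\varepsilon\le n^{-k/2}.
\end{equation}
Our second result covers all $\varepsilon$ below an absolute constant. For
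even $k$, and up to powers of $\log(n/\varepsilon)$,
\begin{equation}\label{eq:res2}
Q_k'(n,\varepsilon)=\tilde\Theta\bigl(\min\{n^{k/2}/\varepsilon,\;
n^{k/3}/\varepsilon^{4/3}\}\bigr).
\end{equation}
The lower bound in \eqref{eq:res2} applies to $Q_k$ too. For $k=2$ and small
constant $\varepsilon$, it raises the known bound from $n^{1/2}$ to $n^{2/3}$.
We do not determine $Q_k$ when $\varepsilon$ is much larger than $n^{-k/2}$,
and for odd $k$ our lower bounds are those of order $k-1$.

As in the classical theory of minimax testing \citep{IS}, we draw the
alternative from a prior. We then attach to the tester a record of the samples
it holds, in the manner of \citet{Zhandry}, and run a hybrid argument
\citep{BBBV}. The main point is that the progress made by one query is
controlled by the covariance of the ordinary Bayesian posterior given the
record. Our alternatives perturb the null by a product of two random functions
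of degree $\lfloor k/2\rfloor$, or by a bounded version of such a product.
Their distance from $\Uk$ is certified by a square, and their posterior is
strongly log-concave on the records that matter. The upper bound in
\eqref{eq:res2} follows the plan of \citet{CKO} for uniformity testing, which
is to draw samples first and then estimate the mean of a statistic built from
them. Here that statistic has heavy tails and must be truncated.

Section~\ref{sec:model} describes the query model. The general lower bound is
given in Section~\ref{sec:general}, and the priors are constructed in
Section~\ref{sec:priors}. Section~\ref{sec:main} contains the precise forms of
\eqref{eq:res1} and \eqref{eq:res2}, and Section~\ref{sec:discussion} lists
what remains open. Longer computations are in the appendices.

\subsection{Notational convention}
Constants $c,C>0$ and those implied by $O$, $\Omega$, $\Theta$ depend only on
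$k$, and $n$ is assumed to exceed a constant depending on $k$. We put
$h=\lfloor k/2\rfloor$. Once a null distribution $\nu$ is fixed,
$\langle f,g\rangle$ and $\|f\|$ refer to $L^2(\nu)$ when $f$ and $g$ are
functions of $x$. For vectors and operators, $\|\cdot\|$ is the Euclidean and
the operator norm, and $\|\cdot\|_F$ is the Frobenius norm. A \emph{record} is
a finite multiset $D$, and $D+x$ is $D$ with one more copy of $x$.

\section{Query access to distributions}\label{sec:model}

We use the purified access model of \citet{GL}, which is the model of
\eqref{eq:LWL}. An \emph{oracle for $\mu$} is a unitary $O$ on
$\mathbb C^\Omega\otimes\mathcal A$, with $\mathcal A$ of finite dimension,
such that
\[
O\ket0=\sum_{x\in\Omega}\sqrt{\mu(x)}\,\ket x\ket{a_x}
\]
for some orthonormal vectors $\ket{a_x}$. A \emph{tester with $T$ queries}
applies $O$, $O^*$ or their controlled versions $T$ times, with arbitrary
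unitaries in between, and then makes a measurement. It must answer correctly
with probability at least $2/3$ for every oracle of every distribution in the
null or the alternative. The number $T$ may not depend on $\mathcal A$.

Measuring $O\ket0$ produces a sample from $\mu$. For a known function
$f:\Omega\to[0,1]$ with mean $a=\E_\mu f$, amplitude estimation
\citep[Theorem~12]{BHMT}, repeated with a median, uses $O(M\log n)$ queries
and returns $\hat a$ with
\begin{equation}\label{eq:AE}
|\hat a-a|\le \sqrt a/M+1/M^2
\quad\text{with probability at least }1-1/n .
\end{equation}
We shall also use Theorem~1.1 of \citet{OZ}, which states that
\begin{equation}\label{eq:OZ}
\TV(\mu,\Uk)^2\le e^{2k}\sum_{1\le|S|\le k}\hat\mu(S)^2 .
\end{equation}

\section{Lower bounds from posterior covariances}\label{sec:general}

Let $\nu$ be a distribution on $\Omega$ with support $\mathcal X$, and let
$\pi$ be a prior on a Euclidean set $\Theta$. Let
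$p_\theta:\mathcal X\to[-1,1]$ depend continuously on $\theta\in\Theta$ and
satisfy
\begin{equation}\label{eq:centered}
\E_\nu p_\theta=0\ \text{ for all }\theta,
\qquad
\int p_\theta(x)\,d\pi(\theta)=0\ \text{ for all }x .
\end{equation}
For $0<\delta\le1/2$, define the alternatives
$\mu_\theta=(1+\delta p_\theta)\nu$. Given a record $D$ of points of
$\mathcal X$, the posterior has a density $\pi_D$ with respect to $\pi$ that is
proportional to $e^{\Phi_D}$, where
\[
\Phi_D(\theta)=\sum_{x\in D}\log\bigl(1+\delta p_\theta(x)\bigr).
\]
We write $\E_D$, $\Var_D$ and $\Cov_D$ for posterior moments, and
$m_D(x)=\E_D\,p_\theta(x)$.

The following assumption asks for a small posterior covariance, but only on a
family of records that is hard to leave.

\begin{assumption}\label{as:main}
There are numbers $\lambda,\tau>0$, a family $\mathcal G$ of records and a
function $\varphi$ from records to $[0,1]$ with $\varphi(\emptyset)=1$ such
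that:
\begin{enumerate}
\item[(i)] if $D\notin\mathcal G$, then $\varphi(D)=0$ and $\varphi(D+x)=0$
for all $x\in\mathcal X$;
\item[(ii)] if $D\in\mathcal G$, then
$\|\varphi(D+\cdot)-\varphi(D)\|\le\tau$;
\item[(iii)] if $D\in\mathcal G$, then
$\Var_D\langle f,p_\theta\rangle\le\lambda\|f\|^2$ for all $f\in L^2(\nu)$.
\end{enumerate}
\end{assumption}

If (iii) holds for real $f$, then it holds for complex $f$.

\begin{theorem}\label{thm:general}
Under Assumption~\ref{as:main}, put
$\kappa=\max\{\delta\lambda^{1/2},\,\delta^{4/3}\lambda^{1/3}\}$. Suppose a
tester with $T$ queries rejects every oracle for $\nu$ with probability at
most $1/3$. Suppose also that, for a set of $\theta$ of prior probability at
least $0.99$, it rejects every oracle for $\mu_\theta$ with probability at
least $2/3$. Then
\[
T\ge\frac1{80(\kappa+\tau)} .
\]
\end{theorem}

\begin{proof}
\emph{A random oracle.}
Fix an integer $R$. Let $\mathcal A$ have an orthonormal basis consisting of
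its initial state and vectors $\ket{x,j}$ with $x\in\Omega$, $1\le j\le R$.
Write $\ket\bot$ for the initial state of
$\mathbb C^\Omega\otimes\mathcal A$. For a label $\omega=(x,j)$ with
$x\in\mathcal X$, write $\ket\omega=\ket x\ket{x,j}$. Let
$\zeta=(\zeta_\omega)$ be independent uniform points of the unit circle. For a
distribution $\mu$ on $\mathcal X$, put
\[
w_\mu(\zeta)=\ket\bot-\sum_{\omega=(x,j)}\sqrt{\mu(x)/R}\;\zeta_\omega\ket\omega,
\qquad
O_\mu=I-w_\mu(\zeta)w_\mu(\zeta)^* .
\]
Since $\|w_\mu(\zeta)\|^2=2$, this is a self-adjoint unitary. It is an oracle
for $\mu$ for every $\zeta$.

We regard the state of the tester as a square-integrable function of $\zeta$.
Its rejection probability, averaged over $\zeta$, is then $\|\Pi\Psi\|^2$,
where $\Psi$ is the final state and $\Pi$ is the projection onto rejection.
The workspace and control qubits do not affect any operator norm below, and we
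omit them from the notation.

\emph{Records.}
The monomials $\zeta^D$, with $D$ a record of labels, are orthonormal. Let
$\mathcal H_+$ be the space of states spanned by them. It contains the initial
state and is preserved by the tester's own unitaries. The vectors
\[
b_D=\zeta^D\ket\bot,
\qquad
e_{D,x}=R^{-1/2}\sum_{j=1}^R\zeta^{D+(x,j)}\ket{(x,j)}
\]
form an orthonormal system in $\mathcal H_+$, because the pair
$(\omega,D+\omega)$ determines $D$. Hence
\[
\tilde O_\mu=I-\sum_D w_{\mu,D}\,w_{\mu,D}^*,
\qquad
w_{\mu,D}=\zeta^Dw_\mu(\zeta)=b_D-\sum_x\sqrt{\mu(x)}\,e_{D,x},
\]
is a unitary on $\mathcal H_+$.

For $G\in\mathcal H_+$, the difference $\tilde O_\mu G-O_\mu G$ equals
$w_\mu(\zeta)$ times the part of the scalar function $w_\mu(\zeta)^*G(\zeta)$
that involves a negative power. That part is
$-\sum_\omega\sqrt{\mu(x)/R}\,\bar\zeta_\omega G^0_\omega$, where $G_\omega^0$
collects the monomials free of $\zeta_\omega$ in the $\ket\omega$-component of
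$G$. These summands are orthogonal, so
$\|\tilde O_\mu G-O_\mu G\|\le\sqrt{2/R}\,\|G\|$. Replacing the queries one at
a time, we see that using $\tilde O_\mu$ in place of $O_\mu$ moves the final
state by at most $T\sqrt{2/R}$.

Let $\Psi_0\in\mathcal H_+$ be the final state obtained with $\tilde O_\nu$.
Let $\tilde O_\pi$ be the unitary on $\mathcal H_+\otimes L^2(\pi)$ that acts
as $\tilde O_{\mu_\theta}$ at each $\theta$. Let $\Psi_1$ be the final state
obtained with $\tilde O_\pi$, starting from the constant function
$1\in L^2(\pi)$. The hypotheses give
\begin{equation}\label{eq:ends}
\|\Pi\Psi_0\|\le\sqrt{1/3}+T\sqrt{2/R},
\qquad
\|\Pi\Psi_1\|\ge\sqrt{0.66}-T\sqrt{2/R}.
\end{equation}

\emph{Comparison of the two runs.}
Put $\rho=\kappa/\delta$ and
\[
\chi(D)=\frac{\varphi(D)}{(1+\|m_D\|^2/\rho^2)^{1/2}},
\qquad
\xi_D=\chi(D)\sqrt{\pi_D}\in L^2(\pi).
\]
For a record of labels, these quantities are evaluated at the underlying
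record of points. Define $J:\mathcal H_+\to\mathcal H_+\otimes L^2(\pi)$ by
$J(\zeta^D\psi)=\zeta^D\psi\otimes\xi_D$ for constant vectors $\psi$. The map
$J$ is a contraction, and it commutes with $\Pi$ and with the tester's own
unitaries. By \eqref{eq:centered} we have $m_\emptyset=0$ and
$\xi_\emptyset=1$. Thus $J$ maps the initial state of the first run to that of
the second.

Let $\mathcal B_D$ be the span of $b_D$ and the $e_{D,x}$, $x\in\mathcal X$.
We have
\[
Jb_D=b_D\otimes\xi_D,\qquad Je_{D,x}=e_{D,x}\otimes\xi_{D+x},
\]
so $J$ maps $\mathcal B_D$ into $\mathcal B_D\otimes L^2(\pi)$. Now grade
$\mathcal H_+$ by the underlying record of points. Every $b_D$ and $e_{D,x}$
is homogeneous, so the orthogonal complement $\mathcal N$ of all the
$\mathcal B_D$ is a graded subspace. Therefore $J$ maps $\mathcal N$ into
$\mathcal N\otimes L^2(\pi)$.

Both oracles preserve each block and act as the identity on $\mathcal N$. The
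norm of $\tilde O_\pi J-J\tilde O_\nu$ is thus the supremum of its norms on
the blocks. Lemma~\ref{lem:block} in Appendix~\ref{app:general} bounds each of
these by $18(\kappa+\tau)$. Summing over the queries yields
$\|\Psi_1-J\Psi_0\|\le18(\kappa+\tau)T$, and so
\[
\|\Pi\Psi_1\|\le\|\Pi\Psi_0\|+18(\kappa+\tau)T .
\]
Combine this with \eqref{eq:ends} and let $R\to\infty$. The theorem follows
because $\sqrt{0.66}-\sqrt{1/3}>18/80$.
\end{proof}

\section{Alternatives of product form}\label{sec:priors}

Let $n_1=\lfloor n/(2h)\rfloor$ and $d=n_1^h$, so that $d=\Theta(n^h)$. Let
$x^{(1)},\dots,x^{(2h)}$ be disjoint blocks of $n_1$ coordinates of $x$. Write
$x=(x',x'')$, where $x'$ consists of the first $h$ blocks, and define unit
vectors in $\R^d$ by
\[
u(x')=d^{-1/2}\,x^{(1)}\otimes\dots\otimes x^{(h)},
\qquad
v(x'')=d^{-1/2}\,x^{(h+1)}\otimes\dots\otimes x^{(2h)} .
\]
Our null distributions are products $\nu=\nu'\otimes\nu''$ of $k$-wise uniform
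laws for $x'$ and $x''$. Then $\nu\in\Uk$, and under $\nu$ the vectors $u$ and
$v$ are independent, with mean zero and covariance $I/d$.

The prior $\pi$ is the standard Gaussian law of
$\theta=(g,g')\in\R^d\times\R^d$, conditioned on a product $\Theta$ of two
closed symmetric convex sets with nonempty interior. We put
\[
A=\langle g,u(x')\rangle,\qquad B=\langle g',v(x'')\rangle,\qquad
p_\theta(x)=s(A)\,s(B).
\]
Here $s$ is a smooth odd function with $|s'|\le1$, such that $|s(A)|\le1$ and
$|s(B)|\le1$ for $\theta\in\Theta$ and $x\in\mathcal X$.

\begin{lemma}\label{lem:cov}
If $\nabla^2\Phi_D\preceq I/2$ on $\Theta$, then
$\Var_D\langle f,p_\theta\rangle\le8\|f\|^2/d^2$ for all $f$.
\end{lemma}

The prior has only $2d$ parameters. The lemma says that, as far as its
covariance is concerned, the perturbation is nevertheless spread over about
$d^2$ directions.

\subsection{A null distribution with small support}
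By \citet{ABI}, there is a $(2h+1)$-wise uniform distribution on $\{-1,1\}^n$
with at most $2(2n)^h$ points in its support. Take $\nu'$ and $\nu''$ to be
marginals of it. For a constant $L\ge1$, let
\[
\Theta=\{\theta:\ |A|\le L\text{ and }|B|\le L\text{ on }\mathcal X\},
\qquad s(t)=t/L .
\]
Condition \eqref{eq:centered} holds because $u$ and $g$ have mean zero.

\begin{lemma}\label{lem:design}
There is $L=L(k)$ such that the following hold for $0<\delta\le1/8$.
\begin{enumerate}
\item[(i)] Assumption~\ref{as:main} holds with $\lambda=8/d^2$ and
$\tau=32\delta/d+128\delta^2$.
\item[(ii)] With prior probability at least $0.99$, we have
$\TV(\mu_\theta,\Uk)\ge\delta/(32L^4)$.
\end{enumerate}
\end{lemma}

\subsection{The uniform null distribution}
Now take $\nu=U$, $\Theta=\R^{2d}$ and $s=\sin$. Negating either $x^{(1)}$ or
$g$ negates $p_\theta(x)$, which gives \eqref{eq:centered}.

\begin{lemma}\label{lem:uniform}
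The following hold for $0<\delta\le1/48$.
\begin{enumerate}
\item[(i)] Assumption~\ref{as:main} holds with $\lambda=8/d^2$ and
$\tau=C\max\{\delta/d,\;\delta^{4/3}d^{-2/3}\}$.
\item[(ii)] With prior probability at least $0.99$, we have
$\TV(\mu_\theta,\Uk)\ge\delta/\bigl(32\log(10^5/\delta)\bigr)$.
\end{enumerate}
\end{lemma}

All three lemmas are proved in Appendix~\ref{app:priors}.

\section{Query complexity}\label{sec:main}

\subsection{The composite null hypothesis}

\begin{theorem}\label{thm:composite}
For every $k\ge2$ there are $c,\varepsilon_0>0$ such that, for large $n$ and
$0<\varepsilon\le\varepsilon_0$,
\[
Q_k(n,\varepsilon)\ge c\,\min\{n^{h}/\varepsilon,\;1/\varepsilon^2\}.
\]
In particular, if $k$ is even and $\varepsilon\le n^{-k/2}$, then
$Q_k(n,\varepsilon)=\Theta(n^{k/2}/\varepsilon)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:design} with $\delta=64L^4\varepsilon$. Any tester for
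\eqref{eq:problem} then meets the hypotheses of Theorem~\ref{thm:general}.
Since $\delta^{4/3}d^{-2/3}=(\delta/d)^{2/3}(\delta^2)^{1/3}$, we have
$\kappa+\tau\le C(\delta/d+\delta^2)$, which gives the lower bound. If
$\varepsilon\le n^{-h}$, the minimum is $n^h/\varepsilon$, and for even $k$
this matches \eqref{eq:LWL}.
\end{proof}

\subsection{The simple null hypothesis}

\begin{theorem}\label{thm:simple}
Let $k\ge2$, $0<\varepsilon\le10^{-5}$ and
$\tilde\varepsilon=\varepsilon\log(1/\varepsilon)$. For large $n$,
\[
c\,\min\Bigl\{\frac{n^{h}}{\tilde\varepsilon},\;
\frac{n^{2h/3}}{\tilde\varepsilon^{4/3}}\Bigr\}
\;\le\;Q_k'(n,\varepsilon)\;\le\;
C\min\Bigl\{\frac{n^{k/2}}{\varepsilon},\;
\frac{n^{k/3}(\log n)^{k+3}}{\varepsilon^{4/3}}\Bigr\}.
\]
\end{theorem}

We first describe the tester, assuming $\varepsilon\ge n^{-k/2}$. Put
$\ell=\log n$ and
\[
N=\bigl\lceil n^{k/3}\varepsilon^{-4/3}\ell^{k+2}\bigr\rceil,\qquad
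\Lambda=n^{k/2}\ell^k,\qquad
\alpha=\Lambda\ell/\sqrt N,\qquad
\eta=N^{-2}.
\]
Consider the kernel
\[
K(x,y)=\sum_{1\le|S|\le k}\ \prod_{i\in S}x_iy_i ,
\]
whose mean under $\mu\otimes\mu$ is the sum in \eqref{eq:OZ}, and its
truncation $\tilde K=K\mathbf 1\{|K|\le\Lambda\}$. One \emph{round} has three
steps.
\begin{enumerate}
\item Draw samples $x_1,\dots,x_N$. Let $f(y)=N^{-1}\sum_i\tilde K(x_i,y)$ and
\[
E=\{y:\ |f(y)|>2\alpha,\ \text{or}\ |K(x_i,y)|>\Lambda\text{ for some }i\}.
\]
\item Estimate $\mu(E)$ well enough to distinguish $\mu(E)\le\eta/4$ from
$\mu(E)\ge\eta$. Reject if the second case is reported.
\item Estimate $\E_\mu[f\mathbf 1_{E^c}]$ to within $\alpha/N$. Reject if the
estimate exceeds $2\alpha/N$.
\end{enumerate}
The function in step (3) takes values in $[-2\alpha,2\alpha]$. By
\eqref{eq:AE} with $M=O(N)$, a round uses $O(N\log n)$ queries, and each of
the two estimates fails with probability at most $1/n$.

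\begin{lemma}\label{lem:round}
If $\mu=U$, a round rejects with probability $o(1)$ as $n\to\infty$. If
$\TV(\mu,\Uk)>\varepsilon$ and $n$ is large, a round rejects with probability
at least $0.01$.
\end{lemma}

The proof is in Appendix~\ref{app:main}.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
For the lower bound, use Lemma~\ref{lem:uniform} with
$\delta=100\tilde\varepsilon$. Then $\delta\le1/48$ and
$\log(10^5/\delta)\le2\log(1/\varepsilon)$, so the distance in part (ii)
exceeds $\varepsilon$. Theorem~\ref{thm:general} applies with
$\kappa+\tau\le C\max\{\delta/d,\,\delta^{4/3}d^{-2/3}\}$.

The first upper bound is \eqref{eq:LWL}, and it is the smaller of the two when
$\varepsilon<n^{-k/2}$. Otherwise, run $200$ rounds and reject if any of them
rejects. Lemma~\ref{lem:round} shows that this tester is correct.
\end{proof}

\section{Discussion}\label{sec:discussion}

For even $k$, Theorem~\ref{thm:composite} shows that $n^{k/2}$ is the smallest
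function $f(n)$, up to a constant, for which $k$-wise uniformity can be tested
with $O(f(n)/\varepsilon)$ queries at every precision. Under the simple null
hypothesis, Theorem~\ref{thm:simple} locates a change of regime near
$\varepsilon=n^{-k/2}$. Above this value it pays to draw samples first and let
them choose the statistic whose mean is estimated.

Two questions remain. For the composite null hypothesis, even $k$ and small
constant $\varepsilon$, we know only that the exponent of $n$ lies between
$k/3$ and $k/2$. The tester of Section~\ref{sec:main} is not valid there,
since $K$ can have heavy tails under a $k$-wise uniform distribution. For odd
$k$, a square of degree $k$ is not available as a certificate, and our upper
and lower bounds differ by a factor of up to $\sqrt n$ even at high precision.

\appendix

\section{Proofs for Section~\ref{sec:general}}\label{app:general}

We keep the notation of the proof of Theorem~\ref{thm:general}. The choice of
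$\rho$ gives $\lambda\le\rho^2$ and $\delta\lambda\le\rho^3$. Bayes' rule
reads
\begin{equation}\label{eq:bayes}
\bigl(1+\delta m_D(x)\bigr)\pi_{D+x}(\theta)
=\bigl(1+\delta p_\theta(x)\bigr)\pi_D(\theta),
\end{equation}
and $1/2\le1+\delta m_D(x)\le3/2$.

\begin{lemma}\label{lem:cutoff}
For $D\in\mathcal G$, we have $\delta\chi(D)\|m_D\|\le\kappa$ and
\[
\Delta_D:=\|\chi(D+\cdot)-\chi(D)\|\le\tau+4\kappa .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\chi(D)\|m_D\|\le\rho$.

Let $C_D(x,y)=\Cov_D(p_\theta(x),p_\theta(y))$. By
Assumption~\ref{as:main}(iii), the integral operator on $L^2(\nu)$ with this
kernel has norm at most $\lambda$. Moreover, for every $x$,
\[
\|C_D(x,\cdot)\|
=\sup_{\|f\|=1}\Cov_D\bigl(p_\theta(x),\langle f,p_\theta\rangle\bigr)
\le\sqrt\lambda ,
\]
since $|p_\theta|\le1$. From \eqref{eq:bayes},
\[
z_x:=m_{D+x}-m_D=\frac{\delta\,C_D(x,\cdot)}{1+\delta m_D(x)} .
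\]
The function $G(m)=(1+\|m\|^2/\rho^2)^{-1/2}$ on real $L^2(\nu)$ has gradient
of norm at most $1/\rho$. With $t=\|m\|^2/\rho^2$, the eigenvalues of its
Hessian are $-\rho^{-2}(1+t)^{-3/2}$ and $\rho^{-2}(2t-1)(1+t)^{-5/2}$, both at
most $\rho^{-2}$ in absolute value. Hence
\[
|G(m_{D+x})-G(m_D)|
\le|\langle\nabla G(m_D),z_x\rangle|+\frac{\|z_x\|^2}{2\rho^2}.
\]
As a function of $x$, the first term has norm at most
$2\delta\lambda/\rho\le2\kappa$. The second is at most
$2\delta^2\lambda/\rho^2\le2\kappa$ pointwise. Since
$\chi(D)=\varphi(D)G(m_D)$ and both factors lie in $[0,1]$, the second claim
follows from Assumption~\ref{as:main}(ii).
\end{proof}

\begin{lemma}\label{lem:block}
On each block $\mathcal B_D$, the operator $\tilde O_\pi J-J\tilde O_\nu$ has
norm at most $18(\kappa+\tau)$.
\end{lemma}

\begin{proof}
If $D\notin\mathcal G$, then $J$ vanishes on $\mathcal B_D$ by
Assumption~\ref{as:main}(i). So let $D\in\mathcal G$ and write $m=m_D$.

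Identify $\mathcal B_D$ with $\mathbb C\oplus L^2(\nu)$ through
$(a,f)\mapsto ab_D+\sum_x\sqrt{\nu(x)}f(x)e_{D,x}$. Then
\[
\tilde O_\nu=I-ww^*,\qquad \tilde O_\pi=I-WW^*,\qquad
J(a,f)=\bigl(a\xi_D,\;f(x)\xi_{D+x}\bigr),
\]
where $w=(1,-1)$ and
$W\xi=\bigl(\xi,\,-\sqrt{1+\delta p_\theta(x)}\,\xi\bigr)$ for
$\xi\in L^2(\pi)$. Both $w$ and $W$ have norm $\sqrt2$, and
\begin{equation}\label{eq:split}
\tilde O_\pi J-J\tilde O_\nu=(Jw-W\xi_D)\,w^*+W(\xi_Dw^*-W^*J).
\end{equation}

The first component of $Jw-W\xi_D$ is zero. By \eqref{eq:bayes}, the second is
\[
\sqrt{\pi_{D+x}}\,\Bigl(\chi(D)\sqrt{1+\delta m(x)}-\chi(D+x)\Bigr).
\]
Using $|\sqrt{1+t}-1|\le|t|$ and Lemma~\ref{lem:cutoff}, we get
$\|Jw-W\xi_D\|\le\kappa+\Delta_D$.

Next,
\[
(\xi_Dw^*-W^*J)(a,f)
=\E_{x\sim\nu}\Bigl[f(x)\bigl(\sqrt{1+\delta p_\theta(x)}\,\xi_{D+x}-\xi_D\bigr)\Bigr].
\]
Apply \eqref{eq:bayes} and write
$1+\delta p_\theta=(1+\delta m)+\delta(p_\theta-m)$. The right side becomes
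$\sqrt{\pi_D}$ times
\[
\E_{x\sim\nu}\Bigl[f(x)\bigl(\chi(D+x)\sqrt{1+\delta m(x)}-\chi(D)\bigr)\Bigr]
+\delta\,\E_{x\sim\nu}\Bigl[\frac{f(x)\chi(D+x)}{\sqrt{1+\delta m(x)}}
\bigl(p_\theta(x)-m(x)\bigr)\Bigr].
\]
The first term does not depend on $\theta$ and has modulus at most
$(\sqrt{3/2}\,\Delta_D+\kappa)\|f\|$. By Assumption~\ref{as:main}(iii), the
posterior root mean square of the second is at most
$\delta\sqrt{2\lambda}\,\|f\|\le\sqrt2\,\kappa\|f\|$.

The norm of \eqref{eq:split} is therefore at most
\[
\sqrt2\,\bigl[(2+\sqrt2)\kappa+(1+\sqrt{3/2})\Delta_D\bigr].
\]
Since $\Delta_D\le\tau+4\kappa$, this is at most $18(\kappa+\tau)$.
\end{proof}

\section{Proofs for Section~\ref{sec:priors}}\label{app:priors}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
On the convex set $\Theta$, the posterior has Lebesgue density $e^{-V}$ with
$\nabla^2V\succeq I/2$. The inequality of \citet{BL} gives
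\begin{equation}\label{eq:poincare}
\Var_DH\le2\,\E_D\|\nabla H\|^2
\end{equation}
for smooth $H$. Since $\E uu^\top=I/d$, every function $a(x')$ satisfies
$\|\E[a\,u]\|^2\le\E a^2/d$, and likewise for $v$.

Let $f$ be real, and put
\[
H(\theta)=\langle f,p_\theta\rangle,\qquad
H_{x'}(\theta)=\E_{x''}[f(x',x'')s(B)] .
\]
Then $\nabla_gH=\E_{x'}[s'(A)H_{x'}\,u]$, so
$\|\nabla_gH\|^2\le\E_{x'}H_{x'}^2/d$. In the same way,
$\|\nabla H_{x'}\|^2\le\E_{x''}f(x',x'')^2/d$.

The posterior is invariant under $\theta\mapsto-\theta$, because
$p_{-\theta}=p_\theta$. As $H_{x'}$ is odd, its posterior mean is zero. Thus
\eqref{eq:poincare} gives $\E_DH_{x'}^2\le2\,\E_{x''}f(x',x'')^2/d$, and so
$\E_D\|\nabla_gH\|^2\le2\|f\|^2/d^2$. The same bound holds for
$\nabla_{g'}H$. Applying \eqref{eq:poincare} to $H$ completes the proof.
\end{proof}

The remaining two proofs share two observations. First, dropping a negative
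semidefinite term from the Hessian of each summand of $\Phi_D$ gives
\begin{equation}\label{eq:hess}
\nabla^2\Phi_D\preceq\sum_{x\in D}
\frac{\delta\,\nabla^2_\theta\,p_\theta(x)}{1+\delta p_\theta(x)} .
\end{equation}
Second, $Y=(A+B)^2$ is a nonnegative polynomial in $x$ of degree at most $k$,
so it has mean $\E_\nu Y$ under every member of $\Uk$. For $L_0>0$, the
function $\min(Y,L_0)$ takes values in $[0,L_0]$ and is at most $Y$. Hence
\begin{equation}\label{eq:witness}
\TV(\mu_\theta,\Uk)\ge\frac{\E_{\mu_\theta}\min(Y,L_0)-\E_\nu Y}{L_0}.
\end{equation}
This is an instance of the linear programming duality used by \citet{OZ}.

\begin{proof}[Proof of Lemma~\ref{lem:design}]
(i) Put $S_D=\sum_{x\in D}u(x')v(x'')^\top$ and $r=1/(8\delta)\ge1$. Let
\[
\varphi(D)=\Bigl(1-\frac{\|S_D\|_F^2+|D|}{r^2}\Bigr)_+,
\qquad
\mathcal G=\{D:\ \|S_D\|_F\le r+1,\ |D|\le r^2\}.
\]
Adding a point changes $\|S_D\|_F$ by at most one, which gives
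Assumption~\ref{as:main}(i). It changes $\|S_D\|_F^2+|D|$ by
$2u^\top S_Dv+2$, and $\E_\nu(u^\top S_Dv)^2=\|S_D\|_F^2/d^2$. So for
$D\in\mathcal G$,
\[
\|\varphi(D+\cdot)-\varphi(D)\|\le\frac{2(r+1)/d+2}{r^2}
\le\frac{32\delta}d+128\delta^2 .
\]
The Hessian of $p_\theta(x)=AB/L^2$ has zero diagonal blocks and off-diagonal
block $uv^\top/L^2$. Since $|(1+\delta p_\theta)^{-1}-1|\le2\delta$, it follows
from \eqref{eq:hess} that, for $D\in\mathcal G$,
\[
\nabla^2\Phi_D\preceq\bigl(\delta\|S_D\|_F+2\delta^2|D|\bigr)I
\preceq\bigl(\tfrac14+\tfrac1{32}\bigr)I .
\]
Lemma~\ref{lem:cov} now applies.

(ii) The set $\Theta$ is an intersection of at most $4(2n)^h\le Cd$ symmetric
slabs. Each has Gaussian measure $P(|Z|\le L)$, where $Z$ is standard normal.
By the inequality of \citet{Sidak}, the Gaussian measure of $\Theta$ is at
least $P(|Z|\le L)^{Cd}$. Choose $L=L(k)$ so that this is at least
$e^{-d/10}$.

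For an unconditioned Gaussian vector, the Chernoff bound gives
$P(\|g\|^2\le d/4)\le e^{-3d/10}$. Hence, with prior probability at least
$1-2e^{-d/5}\ge0.99$, both $\E_\nu A^2=\|g\|^2/d$ and $\E_\nu B^2$ are at
least $1/4$. As $A$ and $B$ are independent and centered under $\nu$, we then
have
\[
\E_{\mu_\theta}Y-\E_\nu Y=\frac\delta{L^2}\,\E_\nu[AB(A+B)^2]
=\frac{2\delta}{L^2}\,\E_\nu A^2\,\E_\nu B^2\ge\frac\delta{8L^2}.
\]
Since $Y\le4L^2$ on $\mathcal X$, the claim follows from \eqref{eq:witness}
with $L_0=4L^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
(i) Let $P_x=\diag(uu^\top,vv^\top)$, a projection on $\R^{2d}$, and
$M_D=\sum_{x\in D}P_x$. The Hessian of $(A,B)\mapsto\sin A\sin B$ has norm
$|\sin A\sin B|+|\cos A\cos B|\le1$. So $\nabla_\theta^2p_\theta(x)\preceq P_x$,
and \eqref{eq:hess} gives $\nabla^2\Phi_D\preceq2\delta M_D$.

We control $M_D$ with the trace exponential, as in \citet{AW}. Put
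$\beta=1+8\delta\log(2d)$ and
\[
F(D)=\frac{8\delta}\beta\log\frac{\tr e^{\beta M_D}}{2d},
\qquad
\varphi=(1-F)_+,
\qquad
\mathcal G=\{F<1\}.
\]
We have $F(\emptyset)=0$, and $F$ does not decrease when a point is added.
This gives Assumption~\ref{as:main}(i). If $D\in\mathcal G$, then
\[
\|M_D\|\le\frac{\log(2d)}\beta+\frac1{8\delta}\le\frac1{4\delta},
\]
so Lemma~\ref{lem:cov} gives Assumption~\ref{as:main}(iii).

Let $\Gamma=e^{\beta M_D}/\tr e^{\beta M_D}$. Since
$e^{\beta P_x}=I+(e^\beta-1)P_x$, the Golden--Thompson inequality yields
\[
0\le F(D+x)-F(D)\le8\delta e^\beta\tr(\Gamma P_x).
\]
The function $\tr(\Gamma P_x)$ is a convex combination of squares
$\langle a,u\rangle^2$ and $\langle a,v\rangle^2$ with $\|a\|=1$. Each of these
has norm at most $3^h/d$ in $L^2(U)$, by Bonami's inequality
$\E q^4\le9^h(\E q^2)^2$ for polynomials $q$ of degree $h$
\citep[Chapter~9]{OD}. Thus
\[
\|\varphi(D+\cdot)-\varphi(D)\|\le C(2d)^{8\delta}\,\delta/d .
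\]
If $\delta\le d^{-1/2}$, then $(2d)^{8\delta}$ is bounded. Otherwise
$(2d)^{8\delta}\le(2d)^{1/6}\le2(\delta d)^{1/3}$. This gives the stated value
of $\tau$.

(ii) Let $a(g)=\E_U[A\sin A]$. For fixed $x$, the variable $A$ is standard
normal under the prior, so $a(g)$ has mean $\E[Z\sin Z]=e^{-1/2}>0.6$. By the
Gaussian Poincar\'e inequality, its variance is at most
$\E(\sin Z+Z\cos Z)^2/d\le4/d$. Since $\E_U\sin A=\E_U\sin B=0$, with prior
probability $1-O(1/d)$ we have
\[
\E_U[p_\theta Y]=2\,\E_U[A\sin A]\,\E_U[B\sin B]\ge\tfrac12 .
\]
For fixed $x$, the prior law of $Y$ is that of $2Z^2$. Put
$L_0=8\log(10^5/\delta)$. Using $t_+\le8e^{t/8}$, we find that the prior mean
of $\E_U(Y-L_0)_+$ is at most $8\sqrt2\cdot10^{-5}\delta$. By Markov's
inequality, $\E_U(Y-L_0)_+\le\delta/8$ with prior probability at least
$0.999$. When both events occur,
\[
\E_{\mu_\theta}\min(Y,L_0)\ge\E_UY+\delta/2-2\,\E_U(Y-L_0)_+\ge\E_UY+\delta/4,
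\]
and \eqref{eq:witness} gives the claim.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
All limits are as $n\to\infty$, uniformly in $\mu$ and in
$\varepsilon\ge n^{-k/2}$. The number $N$ is at most polynomial in $n$, and
\begin{equation}\label{eq:small}
\alpha/N,\quad\Lambda\eta,\quad n^k\eta/N
\quad\text{are all }o(\varepsilon^2),
\qquad 1/N=o(\varepsilon).
\end{equation}
Let $H(y)=\E_{x\sim\mu}\tilde K(x,y)$. By symmetry of the kernel,
\begin{equation}\label{eq:meanf}
\E_\mu f=\frac1N\sum_{i=1}^NH(x_i).
\end{equation}
For each fixed $y$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
P\bigl(|f(y)-H(y)|>\alpha\bigr)\le2e^{-\ell^2/2}.
\end{equation}

\emph{The case $\mu=U$.}
For each $x$, the polynomial $K(x,\cdot)$ has degree $k$, mean zero, $L^2$
norm at most $n^{k/2}$ and supremum at most $n^k$. Hypercontractivity
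\citep[Theorem~9.23]{OD} gives
$U\{y:|K(x,y)|>\Lambda\}\le e^{-c\ell^2}$. Hence $|H|\le n^ke^{-c\ell^2}$
everywhere. Together with \eqref{eq:hoeffding}, this shows that $U(E)$ has
expectation $n^{-\omega(1)}$. By Markov's inequality and \eqref{eq:meanf},
with probability $1-o(1)$ both $U(E)$ and $|\E_U[f\mathbf 1_{E^c}]|$ are
$n^{-\omega(1)}$. In that event the round accepts unless an estimate fails.

\emph{The case $\TV(\mu,\Uk)>\varepsilon$.}
Suppose that a round rejects with probability less than $0.01$. In view of
step (2),
\begin{equation}\label{eq:pass}
P\bigl(\mu(E)<\eta\bigr)\ge0.98 .
\end{equation}
We draw three consequences.

First, let $\mathcal Z=\{y:|H(y)|>3\alpha\}$. By \eqref{eq:hoeffding}, each
point of $\mathcal Z$ lies in $E$ with probability $1-o(1)$. By Markov's
inequality, $\mu(E)\ge\mu(\mathcal Z)/2$ with probability $1-o(1)$. So
$\mu(\mathcal Z)\le2\eta$.

Second, let $V(x)=\{y:|K(x,y)|>\Lambda\}$ and $X=\{x:\mu(V(x))>\eta\}$. A
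single sample in $X$ forces $\mu(E)>\eta$. Hence $(1-\mu(X))^N\ge0.98$, and
$\mu(X)\le1/N$.

Third, let $\gamma$ be the $\mu\otimes\mu$-measure of the pairs in
$X^c\times X^c$ with $|K|>\Lambda$. We claim that $\gamma\le8\eta/N$. Put
\[
\Xi=\mu\Bigl(X^c\cap\bigcup_{i:\,x_i\notin X}V(x_i)\Bigr)\le\mu(E).
\]
A point $y\notin X$ lies in this union with probability $1-(1-t_y)^N$, where
$t_y=\mu(V(y)\setminus X)\le\eta\le1/N$. This probability is at least
$Nt_y/2$, so $\E\Xi\ge N\gamma/2$. Let $\Xi_i$ be $\Xi$ with the $i$th sample
left out. Then $0\le\Xi-\Xi_i\le\eta$ and $\sum_i(\Xi-\Xi_i)\le\Xi$, so the
Efron--Stein inequality gives $\Var\Xi\le\eta\,\E\Xi$. If $\E\Xi\ge4\eta$,
Chebyshev's inequality would give $P(\Xi<\eta)\le4/9$, contradicting
\eqref{eq:pass}. The claim follows.

Now condition $\mu$ on $X^c$. This moves it by at most $1/N\le\varepsilon/2$
in total variation. Applying \eqref{eq:OZ} to the conditioned distribution, we
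obtain
\[
\iint_{X^c\times X^c}K\,d\mu\,d\mu
\ge(1-1/N)^2e^{-2k}\varepsilon^2/4 .
\]
Replacing $K$ by $\tilde K$ changes this integral by at most $n^k\gamma$.
Moreover,
\[
\E_\mu H=\iint_{X^c\times X^c}\tilde K\,d\mu\,d\mu+2\int_XH\,d\mu
-\iint_{X\times X}\tilde K\,d\mu\,d\mu .
\]
Here $|\int_XH\,d\mu|\le3\alpha/N+2\Lambda\eta$, and the last integral is at
most $\Lambda\eta$ in absolute value. By \eqref{eq:small}, we conclude that
$\E_\mu H\ge c\varepsilon^2$.

It remains to pass from this mean to the sample. Let
$H_0=H\mathbf 1_{\mathcal Z^c}$, so that
$\E_\mu H_0\ge c\varepsilon^2-2\Lambda\eta$. The sum
$\Sigma=\sum_i(H_0(x_i)-\E_\mu H_0)$ has independent centered terms bounded by
$6\alpha$. Let $\sigma^2$ be its variance. If $\sigma\le6\alpha$, then
$P(\Sigma\ge-12\alpha)\ge3/4$ by Chebyshev's inequality. Otherwise
$\E\Sigma^4\le3\sigma^4+36\alpha^2\sigma^2\le4\sigma^4$, and the
Cauchy--Schwarz and H\"older inequalities give
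\[
P(\Sigma>0)\ge\frac{(\E|\Sigma|)^2}{4\sigma^2}
\ge\frac{\sigma^4}{4\,\E\Sigma^4}\ge\frac1{16}.
\]
Therefore, with probability at least $1/16-0.02-2/N$, three things happen:
$\Sigma\ge-12\alpha$, no sample lies in $\mathcal Z$, and $\mu(E)<\eta$. In
that event, \eqref{eq:meanf} and \eqref{eq:small} give
\[
\E_\mu[f\mathbf 1_{E^c}]\ge c\varepsilon^2-3\Lambda\eta-12\alpha/N>3\alpha/N,
\]
and step (3) rejects unless its estimate fails. The round thus rejects with
probability at least $0.04-o(1)$, contrary to our supposition.
\end{proof}

\end{document}
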